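# An elementary proof of the quaternionic Picard theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bisi and Winkelmann proved that an entire slice regular function omitting five affinely independent quaternions is constant. We give a short proof that uses only first-course complex analysis. The stem function is a finite sum of exponentials with real vector coefficients, and one coefficient of its square gives a contradiction. The required linear independence of exponentials is proved in full.

## 1. Introduction

An *entire slice regular function* is a map $f:\mathbb H\to\mathbb H$ given by an everywhere convergent series $f(q)=\sum_{k\ge0}q^ka_k$ with $a_k\in\mathbb H$.

**Theorem 1** (Bisi–Winkelmann [2, Theorem 3.5]). *Let $c_0,\dots,c_4\in\mathbb H$ lie in no real affine $3$-space. Then every entire slice regular function omitting $c_0,\dots,c_4$ is constant.*

Every nonempty open set contains five such points. Hence a nonconstant entire slice regular function has dense image.

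**Previous work.** The proof in [2] maps $\mathbb C$ into a quadric hypersurface of $(\mathbb C^*)^5$. It invokes Noguchi's logarithmic Bloch–Ochiai theorem [8] to find a translate of a one-dimensional algebraic subgroup in the quadric. It then excludes this translate by a three-case analysis of Laurent coefficients.

Ren and Zhao [11] proved the sharp result that four affinely independent omitted values already force constancy. Their argument is elementary for functions of finite order. In general it uses both the logarithmic Bloch–Ochiai theorem and the truncated second main theorem of Noguchi, Winkelmann and Yamanoi [10]. Hu and Luan [6, Corollary 5.6] derive a Picard-type statement from Cartan's second main theorem, under a general position hypothesis that depends on $f$.

**What is new.** We prove Theorem 1, with no growth restriction, by comparing a single coefficient in an identity between exponential sums. The proof has no auxiliary variety, Zariski closure, algebraic subgroup or case analysis, and it assumes no theorem of value distribution theory. It is contained in Sections 2 and 3. Its inputs are the Schwarz integral formula, Jensen's formula and the Wronskian criterion for linear independence.

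Section 4 recovers the other main results of [2]: the omission of planes, the octonionic theorem and the big Picard theorem. We do not reprove the four-value theorem of [11].

**Credit.** Lemma 2 is [2, Proposition 2.2]; see also [5, 7]. Formula (2) and the idea of using positivity of real coefficients also come from [2]. Lemma 3 is Borel's classical theorem [3], which underlies the torus case of the Bloch–Ochiai theorem. We prove it by the usual Wronskian scheme (see, for example, [1, §2]) and a form of Borel's growth argument. The Schwarz formula takes the place of Nevanlinna's lemma on the logarithmic derivative.

**Notation.** Identify $\mathbb H$ with $\mathbb R^4$, and extend the Euclidean inner product complex *bilinearly* to $\mathbb C^4$, so that $\langle v,w\rangle=\sum v_\ell w_\ell$. Let $\mathbb S$ be the set of unit quaternions orthogonal to $1$. Each $I\in\mathbb S$ satisfies $I^2=-1$, and every quaternion has the form $x+yI$ with $x,y\in\mathbb R$ and $I\in\mathbb S$. We write $M_r\varphi$ for the mean of $\varphi$ over the circle $|z|=r$.

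## 2. Proof of Theorem 1

The *stem function* of $f$ is the entire map $F:\mathbb C\to\mathbb C^4$ given by $F(z)=\sum z^ka_k$. For $c\in\mathbb H$, define the entire function
$$Q_c=\langle F-c,\,F-c\rangle .$$

**Lemma 2.** *The function $f$ takes the value $c$ on $x+y\mathbb S$ if and only if $Q_c(x+iy)=0$.*

*Proof.* Write $F(x+iy)=A+iB$ with $A,B\in\mathbb R^4$. Comparing the two power series gives
$$f(x+yI)=A+IB\qquad(I\in\mathbb S).\tag{1}$$
Right multiplication by $B$ is $|B|$ times a linear isometry, and it sends $1$ to $B$. So $\{IB:I\in\mathbb S\}$ is the set of vectors of length $|B|$ orthogonal to $B$. The vector $c-A$ lies in this set exactly when
$$Q_c(x+iy)=|A-c|^2-|B|^2+2i\langle A-c,B\rangle$$
vanishes. ∎

Let $\mathcal E$ be the space of entire functions $h$ with $h(0)=0$, equipped with the inner product norm $\|h\|=(M_1|h|^2)^{1/2}$. The next lemma is proved in Section 3.

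**Lemma 3** (Borel). *The functions $e^h$, $h\in\mathcal E$, are linearly independent over $\mathbb C$.*

*Proof of Theorem 1.* Subtracting $c_0$ from $f$ and from the five values, we may assume that $c_0=0$. Then $c_1,\dots,c_4$ is a basis of $\mathbb R^4$. Let $b_1,\dots,b_4\in\mathbb R^4$ be the dual basis.

By Lemma 2, the functions $Q_j=Q_{c_j}$ have no zeros. Therefore
$$Q_j=\lambda_je^{h_j},\qquad h_j\in\mathcal E,\quad \lambda_j=|f(0)-c_j|^2\in\mathbb R\qquad(0\le j\le4).$$
Since $2\langle F,c_j\rangle=Q_0-Q_j+|c_j|^2$, we have
$$F=\frac12\sum_{j=1}^4\bigl(Q_0-Q_j+|c_j|^2\bigr)\,b_j .\tag{2}$$
Collecting equal exponents and discarding zero terms gives
$$F=\sum_{h\in S}e^h\,v_h,\qquad S\subset\{0,h_0,\dots,h_4\},\quad v_h\in\mathbb R^4\setminus\{0\}.\tag{3}$$

Suppose that $f$ is nonconstant, and choose $p\in S$ of largest norm. Then $p\neq0$, so $p=h_j$ for some $j$. For this $j$,
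$$\lambda_je^{p}=\Bigl\langle\sum_{h\in S}e^hv_h-c_j,\ \sum_{k\in S}e^kv_k-c_j\Bigr\rangle .\tag{4}$$
The right side expands into multiples of $e^{h+k}$ with $h,k\in S\cup\{0\}$. If $h+k=2p$, then
$$\|h-k\|^2=2\|h\|^2+2\|k\|^2-4\|p\|^2\le0,$$
so $h=k=p$. Thus the coefficient of $e^{2p}$ on the right of (4) is $\langle v_p,v_p\rangle$, which is positive because $v_p$ is real and nonzero. On the left its coefficient is $0$, because $2p\ne p$. This contradicts Lemma 3. ∎

## 3. Proof of Lemma 3

Suppose the lemma is false. Take a nontrivial linear relation with as few terms as possible, and divide it by one of its terms. This gives
$$u_1+\dots+u_m=1,\qquad u_j=e^{g_j},$$
where $m\ge1$ and the $g_j$ are nonconstant entire functions. By minimality, the $u_j$ are linearly independent. Put
$$T(r)=\sum_{j=1}^m M_r|\operatorname{Re}g_j| .$$
This is a continuous function of $r\ge0$.

**Step 1: the derivatives of the $g_j$ bound $T$ logarithmically.** The relation and its first $m-1$ derivatives form the linear system
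$$\sum_{j=1}^m\frac{u_j^{(k)}}{u_j}\,u_j=\begin{cases}1,&k=0,\\0,&1\le k<m.\end{cases}$$
Each coefficient $u_j^{(k)}/u_j$ is a polynomial in $g_j',g_j'',\dots$. The determinant $D_0$ of the system is the Wronskian of $u_1,\dots,u_m$ divided by $u_1\cdots u_m$. Linearly independent holomorphic functions on a domain have a Wronskian that is not identically zero (see, for example, [4]), so $D_0\not\equiv0$. Cramer's rule gives
$$D_0\,e^{g_j}=D_j\qquad(1\le j\le m).\tag{5}$$
Here $D_0,\dots,D_m$ are fixed polynomials in finitely many derivatives $g_i^{(k)}$, $k\ge1$. They are entire functions, and none is identically zero.

Let $L(r)$ be the maximum of $\log|D_j(z)|$ over $0\le j\le m$ and $|z|=r$. On this circle, except at finitely many points,
$$|\operatorname{Re}g_j|=\bigl|\log|D_j|-\log|D_0|\bigr|\le 2L(r)-\log|D_0D_j| .$$
By Jensen's formula, $M_r\log|D_0D_j|$ is finite and nondecreasing for $r>0$. Averaging and summing over $j$, we obtain a constant $C$ with
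$$T(r)\le 2mL(r)+C\qquad(r\ge1).\tag{6}$$

**Step 2: $T$ bounds the derivatives.** For $|z|<R$, the Schwarz integral formula reads
$$g_j(z)=i\operatorname{Im}g_j(0)+\frac1{2\pi}\int_0^{2\pi}\frac{Re^{i\theta}+z}{Re^{i\theta}-z}\,\operatorname{Re}g_j(Re^{i\theta})\,d\theta .$$
Differentiating $k\ge1$ times gives
$$|g_j^{(k)}(z)|\le\frac{2\,k!\,R\,T(R)}{(R-|z|)^{k+1}} .\tag{7}$$
Since $g_1$ is nonconstant, $g_1^{(k)}(0)\neq0$ for some $k\ge1$. So (7) at $z=0$ yields a $\delta>0$ such that $T(R)\ge\delta R$ for all $R\ge1$.

**Step 3: comparison.** By the intermediate value theorem, for each large integer $n$ there is a radius $r_n\ge1$ with $T(r_n)=n$. Step 2 gives $r_n\le n/\delta$. Also $r_n\to\infty$, because $T$ is bounded on bounded intervals. Since $\sum n^{-2}$ converges, it follows that
$$r_{n+1}-r_n\ge n^{-2}$$
for infinitely many $n$. For these $n$, inequality (7) with $R=r_{n+1}$ gives
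$$|g_j^{(k)}(z)|\le 2\,k!\,\delta^{-1}(n+1)^2\,n^{2k+2}\qquad(|z|=r_n).$$
Hence $D_0,\dots,D_m$ are bounded on $|z|=r_n$ by a fixed power of $n$. That is, $L(r_n)\le C'\log n$ with $C'$ independent of $n$. Now (6) gives
$$n=T(r_n)\le 2mC'\log n+C$$
for infinitely many $n$, which is impossible. ∎

This completes the proof of Theorem 1.

## 4. The companion results

### Omitting a plane

The following example is that of [2, §§5–6], written so that it can be checked for all planes at once.

**Proposition 4.** *For every real affine $2$-plane $P\subset\mathbb H$ there is an entire slice regular function with image $\mathbb H\setminus P$.*

*Proof.* Choose $w\in P$ and orthonormal vectors $u,v$ normal to $P$. Put $f(q)=w+(\cos q)u+(\sin q)v$. For $c\in\mathbb H$, write
$$\bigl(\langle c-w,u\rangle,\langle c-w,v\rangle\bigr)=\rho\,(\cos\theta,\sin\theta),\qquad \rho=\operatorname{dist}(c,P).$$
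Then $Q_c(z)=1+|c-w|^2-2\rho\cos(z-\theta)$. If $\rho=0$, this is a positive constant. If $\rho>0$, it has a zero, because $\cos:\mathbb C\to\mathbb C$ is surjective. Now apply Lemma 2. ∎

### Octonions

The proof of Lemma 2 uses only bilinearity of the product, the identity $I^2=-1$, and multiplicativity of the norm. All three hold in the octonions $\mathbb O$. The rest of Section 2 works in any dimension. So the same proof, with $\mathbb R^8$ in place of $\mathbb R^4$, gives the result stated in [2, §7].

**Theorem 5.** *An entire slice regular function $\mathbb O\to\mathbb O$ omitting nine affinely independent values is constant.*

### The big Picard theorem

A slice regular function $f$ on $\{q\in\mathbb H:0<|q|<1\}$ is given by formula (1). Its stem function $F=A+iB$ is now a holomorphic map $\{0<|z|<1\}\to\mathbb C^4$ with $F(\bar z)=\overline{F(z)}$. Lemma 2 holds unchanged.

**Theorem 6** ([2, Theorem 4.2]). *If $F$ has an essential singularity at $0$, then the values $c$ for which $f^{-1}(c)$ is finite lie in a real affine hyperplane.*

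The proof in [2] uses an extension theorem of Noguchi [9]. Here it suffices to replace the constants by the field $K$ of germs of meromorphic functions at $\infty$. Each element of $K$ is $O(|z|^N)$ for some $N$.

**Lemma 7.** *The functions $e^h$, $h\in\mathcal E$, are linearly independent over $K$.*

*Proof.* A shortest nontrivial relation gives $u_1+\dots+u_m=1$ for large $|z|$. The $u_j$ are linearly independent and have the form $u_j=\alpha_je^{g_j}$, with $\alpha_j\in K\setminus\{0\}$ and $g_j\in\mathcal E\setminus\{0\}$.

Cramer's rule, followed by division by $\alpha_j$, gives (5). Now the $D_j\not\equiv0$ are polynomials in the derivatives of the $g_i$ with coefficients in $K$. Define $T$ and $L$ as in Section 3. By Jensen's formula for an annulus, $M_r\log|D_0D_j|$ is a convex function of $\log r$ for large $r$. It is therefore bounded below by an affine function of $\log r$, and (6) becomes
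$$T(r)\le2mL(r)+C\log r\qquad(r\text{ large}).$$

The $g_j$ are entire, so Step 2 and the choice of the radii $r_n\le n/\delta$ are unchanged. The finitely many coefficients from $K$ are bounded on $|z|=r_n$ by a fixed power of $n$. As in Step 3, we obtain $L(r_n)\le C'\log n$, and hence $n=O(\log n)$, for infinitely many $n$. This is impossible. ∎

*Proof of Theorem 6.* Suppose that five affinely independent values $c_0,\dots,c_4$ have finite fibres, and normalize $c_0=0$. Replace $F(z)$ by $F(1/z)$. By Lemma 2, each $Q_j=\langle F-c_j,F-c_j\rangle$ has no zeros for large $|z|$. If $\nu_j$ is its winding number on a large circle, then $z^{-\nu_j}Q_j$ has a holomorphic logarithm for large $|z|$. Thus
$$Q_j=z^{\nu_j}\exp\sum_{k\in\mathbb Z}\gamma_{jk}z^k=\lambda_je^{h_j},\qquad h_j=\sum_{k\ge1}\gamma_{jk}z^k\in\mathcal E,\quad\lambda_j\in K .$$
Since $Q_j'/Q_j$ is real on the real axis, $\gamma_{jk}$ is real for $k\ne0$. So $h_j$ and $\lambda_j=Q_je^{-h_j}$ are real on the real axis.

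Formula (2) now gives (3) with nonzero vectors $v_h\in K^4$ that are real on the real axis. In particular, $\langle v_h,v_h\rangle\neq0$ in $K$. The singularity of $F$ is essential, so an element $p\in S$ of largest norm is nonzero, and $p=h_j$ for some $j$. As before, $e^{2p}$ has coefficient $\langle v_p,v_p\rangle\ne0$ on the right of (4) and coefficient $0$ on the left. This contradicts Lemma 7. ∎

## References

1. E. Andersén, *Ordinary differential equations with only entire solutions*, arXiv:math/9706201.
2. C. Bisi and J. Winkelmann, *On a quaternionic Picard theorem*, Proc. Amer. Math. Soc. Ser. B **7** (2020), 106–117; arXiv:2006.15388.
3. É. Borel, *Sur les zéros des fonctions entières*, Acta Math. **20** (1897), 357–396.
4. A. Bostan and P. Dumas, *Wronskians and linear independence*, Amer. Math. Monthly **117** (2010), 722–727; arXiv:1301.6598.
5. R. Ghiloni and A. Perotti, *Slice regular functions on real alternative algebras*, Adv. Math. **226** (2011), 1662–1691.
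6. P.-C. Hu and Y. Luan, *Quaternionic value distribution theory and logarithmic derivatives*, arXiv:2612.00993 (2026).
7. S. Mongodi, *Holomorphicity of slice-regular functions*, Complex Anal. Oper. Theory **14** (2020).
8. J. Noguchi, *On holomorphic curves in semi-abelian varieties*, Math. Z. **228** (1998), 713–721.
9. J. Noguchi, *Lemma on logarithmic derivatives and holomorphic curves in algebraic varieties*, Nagoya Math. J. **83** (1981), 213–233.
10. J. Noguchi, J. Winkelmann and K. Yamanoi, *The second main theorem for holomorphic curves into semi-abelian varieties II*, Forum Math. **20** (2008), 469–503.
11. G. Ren and X. Zhao, *The four-point Picard theorem for quaternionic slice regular functions*, arXiv:2606.08651 (2026).
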